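\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\PL}{\operatorname{PL}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sone}{\mathbb{S}^1}

\begin{document}

\title[Epimorphisms onto homeomorphism groups]{Epimorphisms onto circle and surface homeomorphism groups are continuous}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a closed orientable surface of positive genus. Every homomorphism from a Polish group to $\Homeo_0(S)$ with dense image is continuous. So is every action of a Polish group on the circle with locally moving image, and a similar statement holds for the interval. It follows that all epimorphisms from Polish groups onto the homeomorphism and diffeomorphism groups of these manifolds are continuous. It also follows that $\PL_+(I)$, the bi-Lipschitz and H\"older groups, and the real-analytic diffeomorphism group of $S$ are not abstract quotients of any Polish group.
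\end{abstract}

\maketitle

\section{Introduction}

The topology of a large transformation group is often encoded in its multiplication. Kallman \cite{kallman} proved that many homeomorphism and diffeomorphism groups carry only one Polish group topology. Cohen and Kallman \cite{CK} used his method to show that the group $\PL_+(I)$ of piecewise linear homeomorphisms of $I=[0,1]$ carries none, and that the same is true of the bi-Lipschitz group and of $\Diff_+^{1+\epsilon}(I)$. Further examples appear in \cite{mannPL,cohen}. Behind these results is a continuity principle: a \emph{faithful} action of a Polish group is continuous, provided that every open set supports a nontrivial element.

Both hypotheses are essential to that method, which expresses the action in terms of commutation relations. If the action has a kernel, elements with disjoint supports need not commute, and the kernel might be a dense subgroup with no definability properties at all. If no element has small support, as for real-analytic diffeomorphisms, there are no relations to start from.

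We are therefore led to the following question. Given a group $\Gamma$ of homeomorphisms, must \emph{every} homomorphism from a Polish group onto $\Gamma$ be continuous? This is the group-theoretic counterpart of Johnson's theorem that epimorphisms onto semisimple Banach algebras are continuous \cite{johnson}. It is dual to the theorems of Rosendal and Solecki, Rosendal, and Mann \cite{RS,rosendal,mannAC}, in which a homeomorphism group is the domain and the target is arbitrary. Positive answers are known for free groups \cite{dudley}, and there are results for free products and acylindrically hyperbolic groups \cite{slutsky,BC}, for locally compact domains \cite{MV}, and under a regularity assumption on the kernel \cite{BHK}. None of these applies to an arbitrary epimorphism onto the homeomorphism group of a manifold.

We write $\Homeo_0(M)$ for the identity component of the homeomorphism group of $M$, with the compact-open topology. Following \cite{BMRT}, a group of homeomorphisms of $I$ or $\Sone$ is \emph{locally moving} if, for every open interval $J$ in $(0,1)$ or $\Sone$ and every $p\in J$, some element with compact support in $J$ moves $p$.

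\begin{thm}\label{thm_main}
Let $G$ be a completely metrizable group, and let $\rho:G\to\Homeo_0(M)$ be an abstract homomorphism with image $\Gamma$. Then $\rho$ is continuous in each of the following cases:
\begin{enumerate}
\item $M$ is a closed orientable surface of positive genus, and $\Gamma$ is dense;
\item $M=\Sone$, and $\Gamma$ is locally moving;
\item $M=I$, and $\Gamma$ is locally moving and contains some $a\neq1$ which is compactly supported in $(0,1)$ and satisfies $a(t)\geq t$ for all $t$.
\end{enumerate}
\end{thm}

Nothing is assumed about the kernel, and in case (1) nothing is assumed about supports. Cases (2) and (3) cover every group which contains Thompson's group $T$ or $F$, respectively, or which contains all smooth orientation-preserving diffeomorphisms.

Recall that $\Gamma\leq\Homeo_0(M)$ is \emph{Polishable} if it has a Polish group topology whose Borel sets are those inherited from $\Homeo_0(M)$. The theorem reduces two purely algebraic problems to Polishability.

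\begin{cor}\label{cor_equiv}
Let $\Gamma$ be as in any case of Theorem \ref{thm_main}. Then $\Gamma$ has at most one Polish group topology, and the following are equivalent: $\Gamma$ is an abstract quotient of a Polish group; $\Gamma$ has a Polish group topology; $\Gamma$ is Polishable.
\end{cor}

In the next two statements $M$ is $I$, $\Sone$, or a closed orientable surface of positive genus. A subscript $0$ denotes the intersection with $\Homeo_0(M)$.

\begin{cor}\label{cor_epi}
Every epimorphism from a Polish group onto $\Homeo_0(M)$, or onto $\Diff^r_0(M)$ with its $C^r$ topology for $r=1,2,\dots,\infty$, is continuous and open.
\end{cor}

\begin{cor}\label{cor_quot}
None of the following groups is an abstract quotient of a Polish group, and in particular none has a Polish group topology:
\begin{enumerate}
\item $\PL_+(I)$ and $\PL_+(\Sone)$;
\item $\Homeo^{Lip}_0(M)$, and $\Diff^{1+\epsilon}_0(M)$ for $0<\epsilon<1$;
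\item the group $\Diff^\omega_0(S)$ of real-analytic diffeomorphisms, where $S$ is a closed orientable real-analytic surface of positive genus.
\end{enumerate}
\end{cor}

We add a few words about the methods. As in the work of Higman \cite{higman} and Dudley \cite{dudley}, completeness is used only to solve infinite systems of equations $x_n=h_nw(x_{n+1})$. Dudley obtains a contradiction from the growth of word length under taking powers. That is unavailable here, since a homeomorphism close to the identity can have very wild roots. Our task is to find words $w$ whose values can be controlled for \emph{all} inputs.

On the interval we use positivity, in the spirit of the theorem of Ng and Warner on real characters of complete algebras \cite{NW}. On the circle we construct a word whose values are all supported in one small arc, but which still remembers its input. On a surface we use the fine curve graph of Bowden, Hensel and Webb \cite{BHW}, and their idea of labelling its vertices by isotopy classes. The labels along the geodesic associated to a conjugate form a palindrome, and discontinuity would produce small elements which no palindrome can cancel.

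Section 2 contains preliminary lemmas. Cases (2) and (3) of Theorem \ref{thm_main} are proved in Section 3, and case (1) in Section 4. The corollaries are proved in Section 5, where we also indicate what remains open.

\section{Lemmas and Observations}

Throughout the paper $G$ is completely metrizable and $\rho:G\to\Gamma$ is a surjective homomorphism. The letter $U$ denotes a neighborhood of the identity in $G$. Maps are composed from right to left, and $[g,h]=ghg^{-1}h^{-1}$.

By a \emph{word} we mean an expression $w(x)=g_0x^{\pm1}g_1\cdots x^{\pm1}g_k$ with constants $g_i\in\Gamma$. Suppose that $w(1)=1$. We may lift the constants to $G$, and multiply by an element of $\ker\rho$, to obtain a continuous map $\hat w:G\to G$ with $\hat w(1)=1$ and $\rho\circ\hat w=w\circ\rho$. The first lemma is a form of Dudley's argument.

\begin{lemma}\label{lemma_system}
Let $w$ be a word with $w(1)=1$. Suppose that to each finite sequence $h_1,\dots,h_{n-1}$ in $\Gamma$ we assign a set $E(h_1,\dots,h_{n-1})\subseteq\Gamma$ which meets $\rho(U)$ for every $U$. Then there are $h_n\in E(h_1,\dots,h_{n-1})$ and $x_n\in\Gamma$ such that
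\[x_n=h_n\,w(x_{n+1})\qquad\text{for all }n\geq1.\]
\end{lemma}

\begin{proof}
Fix a complete metric $d$ on $G$. Given $u_1,\dots,u_m\in G$, put $z^m_{m+1}=1$ and $z^m_n=u_n\hat w(z^m_{n+1})$ for $n\leq m$. Each $z^m_n$ depends continuously on $u_m$, and equals $z^{m-1}_n$ when $u_m=1$. We may therefore choose the $u_m$ recursively so that $h_m=\rho(u_m)$ lies in $E(h_1,\dots,h_{m-1})$ and $d(z^m_n,z^{m-1}_n)<2^{-m}$ for all $n\leq m$. The limits $z_n=\lim_m z^m_n$ exist and satisfy $z_n=u_n\hat w(z_{n+1})$. Take $x_n=\rho(z_n)$.
\end{proof}

For the rest of this section $M$ is $\R$ or $\Sone$. We identify $\Homeo_+(I)$ with $\Homeo_+(\R)$, as topological groups. Pointwise convergence and compact-open convergence agree on $\Homeo_+(M)$, by monotonicity. For an open interval $J$, let $\Gamma_J$ be the group of elements of $\Gamma$ with compact support in $J$.

\begin{lemma}\label{lemma_dense}
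If $\Gamma$ is locally moving, then $\Gamma_J$ is dense in $\Homeo_+(J)$ for every $J$, and $\Gamma$ is dense in $\Homeo_+(M)$.
\end{lemma}

\begin{proof}
A $\Gamma_J$-orbit in $J$ accumulates at both ends of $J$, since otherwise its supremum or infimum would be a fixed point in $J$. Applying this to smaller intervals, we can move any $p\in J$ arbitrarily close to any $q\in J$, by an element supported in a prescribed neighborhood of the segment between them.

Now take points $p_1<\dots<p_k$ and intervals $V_1<\dots<V_k$ with closures in $J$. First move $p_k$ to the left of $V_1$. Then move $p_k,p_{k-1},\dots,p_1$ in turn into $V_k,V_{k-1},\dots,V_1$, each time fixing the other points. This proves the first assertion. The second follows, since homeomorphisms supported in intervals generate a dense subgroup of $\Homeo_+(M)$.
\end{proof}

Put $N=\bigcap_U\rho(U)$, which is a normal subgroup of $\Gamma$. The next proof uses the classical double commutator trick.

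\begin{lemma}\label{lemma_N}
If $\Gamma$ is locally moving and $\rho$ is discontinuous, then $N$ is locally moving.
\end{lemma}

\begin{proof}
There are $u_i\to1$, a point $p$, and a small $\epsilon>0$ such that each $x_i=\rho(u_i)$ moves $p$ by more than $\epsilon$. Let $O_-=(p-\epsilon,p)$ and $O_+=(p,p+\epsilon)$. If $x_iO_+$ meets $O_+$, then it contains $p$, and likewise for $O_-$. These cannot both happen. After passing to a subsequence, we thus have an interval $O$ with $x_iO\cap O=\emptyset$ for all $i$.

Let $g,h\in\Gamma_O$ and $w(x)=[[g,x],h]$. The element $x_ig^{-1}x_i^{-1}$ commutes with $g$ and $h$, so $w(x_i)=[g,h]$. Since $\hat w(u_i)\to1$, we get $[g,h]\in N$.

Any sufficiently short interval $J$ can be mapped into $O$ by an element of $\Gamma$, so $N$ contains all commutators of $\Gamma_J$. Given $q\in J$, choose $g\in\Gamma_J$ moving $q$. Then choose $h\in\Gamma_J$ moving $q$ and supported in an interval which $g$ maps off itself. The commutator $[h,g]\in N_J$ moves $q$.
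\end{proof}

\section{The Interval and the Circle}

\begin{proof}[Proof of Theorem \ref{thm_main}(3)]
We work on $\R$, and suppose that $\rho$ is discontinuous. By Lemma \ref{lemma_dense} we may conjugate $a$ inside $\Gamma$ so that it is supported in $(0,\infty)$ and $a(1)>3$. By Lemmas \ref{lemma_dense} and \ref{lemma_N}, the group $N$ is dense in $\Homeo_+(\R)$. We may therefore apply Lemma \ref{lemma_system} to $w(x)=a^{-1}xax^{-1}$, choosing $h_n\in N$ so that the maps $g_n=h_na^{-1}$ satisfy
\[1<g_n(0)<g_n(1)<3\qquad\text{and}\qquad g_1g_2\cdots g_n(3)>n.\]
Writing $y_n=x_nax_n^{-1}$, we obtain $x_n=g_ny_{n+1}$ for all $n$.

Each $y_n$ satisfies $y_n(t)\geq t$, so $x_n(t)\geq g_n(t)$ for all $t$. In particular $x_n(0)>1$, so $y_n$ is supported in $(1,\infty)$. It follows that $x_n(1)=g_n(1)<3$, and hence
\[y_n(3)\geq y_n(x_n(1))=x_n(a(1))\geq x_n(3).\]
Thus $x_n(3)\geq g_n(x_{n+1}(3))$ for all $n$. Iterating gives $x_1(3)\geq g_1\cdots g_n(3)>n$ for every $n$, which is absurd.
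\end{proof}

On the circle a positive map may wrap around, and this argument fails. The following lemma replaces it.

\begin{lemma}\label{lemma_confine}
Let $\Gamma\leq\Homeo_+(\Sone)$ be locally moving. There are an open arc $J$, nondegenerate closed arcs $K\subseteq A\subseteq J$, an element $c\in\Gamma$, and a word $w$ with $w(1)=1$, such that for every $x\in\Gamma$:
\begin{enumerate}
\item $w(x)$ is supported in $A$;
\item if $x$ is supported in $J$, then $w(x)(K)\subseteq cx(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take disjoint closed arcs $B_1,B_2,B,B_3$ in this cyclic order. In the interior of $B$ take a closed arc $E$ and an open arc $J$ with disjoint closures. In $J$ take closed arcs $K,A_0,A_1,A_2,A_3=A$, each in the interior of the next. Choose $f\in\Gamma$ supported in $B$ with $f(E)\subseteq K$. For $i=1,2,3$ choose noncommuting $f_i,e_i\in\Gamma$ supported in $B_i$, as at the end of the proof of Lemma \ref{lemma_N}. Set
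\[T_i(x)=[xf_ix^{-1},e_i].\]

Call $x$ \emph{good} if $xB_i$ meets $B_i$ for $i=1,2,3$. If $x$ is not good, then some $T_i(x)$ is trivial. Suppose that $x$ is good, and pick $p_i\in xB_i\cap B_i$. For $\{i,j,l\}=\{1,2,3\}$, let $O_i$ be the open arc between $B_j$ and $B_l$ which does not contain $B_i$. The arc $xB_i$ contains $p_i$ and misses $p_j$ and $p_l$, so it misses $O_i$. Hence $T_i(x)$ is supported in $\Sone\setminus O_i$. Likewise $xB$ lies in the component of $\Sone\setminus\{p_2,p_3\}$ which does not contain $p_1$. So $xfx^{-1}$ is supported in $\Sone\setminus B_1$.

Since $T_i(1)\neq1$, it maps some closed arc $D_i\subseteq B_i$ off itself. By Lemma \ref{lemma_dense} there are $d_0,\dots,d_3\in\Gamma$ with
\[d_0(\Sone\setminus B_1)\subseteq A_0,\qquad d_0(E)\supseteq K,\]
\[d_i(\Sone\setminus O_i)\subseteq A_i,\qquad d_i(D_i)\supseteq A_{i-1}\qquad(i=1,2,3).\]
Define words
\[v_0(x)=d_0xfx^{-1}d_0^{-1},\qquad v_i(x)=[v_{i-1}(x),\,d_iT_i(x)d_i^{-1}].\]
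If $x$ is not good, then $v_3(x)=1$. If $x$ is good, then by induction $v_i(x)$ is supported in $A_i$. In either case $v_3(x)$ is supported in $A$.

Now let $x$ be supported in $J$. Then $x$ is good and $T_i(x)=T_i(1)$, so $d_iT_i(x)d_i^{-1}$ maps $A_{i-1}$ off itself. Consequently $v_i(x)$ agrees with $v_{i-1}(x)$ on $A_{i-1}$, and $v_3(x)$ agrees with $v_0(x)$ on $K$. Since $x$ fixes $E$ pointwise,
\[v_3(x)(K)\subseteq d_0xfx^{-1}(E)\subseteq d_0x(K).\]
Take $w(x)=v_3(1)^{-1}v_3(x)$ and $c=v_3(1)^{-1}d_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}(2)]
Suppose that $\rho$ is discontinuous, and take $J,K,A,c,w$ from Lemma \ref{lemma_confine}. By Lemmas \ref{lemma_dense} and \ref{lemma_N}, elements of $N_J$ map $A$ onto arbitrarily short arcs. Lemma \ref{lemma_system} therefore gives $h_n\in N_J$ and $x_n=h_nw(x_{n+1})$ such that the arc
\[L_n=h_1c\,h_2c\cdots h_{n-1}c\,h_n(A)\]
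has length less than $1/n$.

By Lemma \ref{lemma_confine}(1), each $x_n$ is supported in $J$ and $x_n(K)\subseteq h_n(A)$. By Lemma \ref{lemma_confine}(2), $x_n(K)\subseteq h_nc\,x_{n+1}(K)$. Hence $x_1(K)\subseteq L_n$ for every $n$, contradicting the injectivity of $x_1$.
\end{proof}

\section{Surfaces}

Let $S$ be a closed orientable surface of positive genus, and suppose that $\Gamma$ is dense in $\Homeo_0(S)$. The vertices of the \emph{fine curve graph} $X$ are the essential, topologically embedded, simple closed curves in $S$. Two vertices are adjacent if they are disjoint or, when $S$ is the torus, if they meet in at most one point. The group $\Homeo(S)$ acts on $(X,d)$ by isometries. We use the following results.

\begin{itemize}
\item The graph $X$ is connected and Gromov hyperbolic \cite[Section 3]{BHW}; see also \cite{BHMMW} for topologically embedded curves.
\item Pseudo-Anosov mapping classes act loxodromically on ordinary curve graphs \cite{MM}, as do Anosov classes on the Farey graph of the torus.
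\item For distinct $p,r\in S$, pushing $p$ along a filling loop in $S\setminus\{r\}$ gives a pseudo-Anosov class of $S\setminus\{p,r\}$ \cite{kra}.
\end{itemize}

If $g$ is sufficiently close to $h$ in $\Homeo_0(S)$, then $g\alpha$ lies in an annular neighborhood of $h\alpha$, so $d(g\alpha,h\alpha)\leq2$. Thus, on any finite set of vertices, an element of $\Homeo_0(S)$ and its inverse are within distance $2$ of an element of $\Gamma$ and its inverse. This is our only use of density.

For a two-point set $P\subseteq S$, let $d_P$ be the distance in the curve graph of $S\setminus P$. As in \cite{BHW}, if $P$ misses $\alpha\cup\beta$, then
\begin{equation}\label{eq_lip}
d_P(\alpha,\beta)\leq2d(\alpha,\beta).
\end{equation}
Indeed, a small perturbation of $P$ does not change the left side. So we may assume that $P$ misses every curve on a geodesic from $\alpha$ to $\beta$, and then consecutive curves are at $d_P$-distance at most $2$.

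Fix a vertex $o$ and write $|g|=d(o,go)$. We write $[p,q]$ for a geodesic in $X$ and $(p\,|\,q)_z$ for the Gromov product. Let $\delta$ be a constant for both the slim triangle and the four-point conditions. We refer to \cite[III.H]{BH} for elementary hyperbolic geometry.

By \eqref{eq_lip}, a pseudo-Anosov point-push $h\in\Homeo_0(S)$ is loxodromic on $X$. Choose $a_0\in\Gamma$ with $a_0^{\pm1}o$ within $2$ of $h^{\pm k}o$. As $k$ grows, $(a_0o\,|\,a_0^{-1}o)_o$ stays bounded while $|a_0|\to\infty$. So $a_0$ is loxodromic for large $k$. Its orbit $\mathcal A=\langle a_0\rangle o$ is quasiconvex. Hence, if two points have nearest points on $\mathcal A$ which are sufficiently far apart, any geodesic joining them passes close to both nearest points. Fix a positive power $a$ of $a_0$ for which $|a|$ is sufficiently large in this sense.

Let $Y$ be the ordinary curve graph of $S$ (the Farey graph for the torus), and let $\pi:X\to Y$ send a curve to its isotopy class. We call $\pi(z)$ the \emph{label} of $z$. The map $\pi$ is $1$-Lipschitz and is invariant under $\Homeo_0(S)$. Fix $\phi\in\Homeo(S)$ which acts loxodromically on $Y$. Then $j\mapsto\pi(\phi^jo)$ is a quasigeodesic in $Y$, and therefore $j\mapsto\phi^jo$ is a quasigeodesic in $X$. From now on, $C$ denotes a constant which may change from line to line but depends only on the choices made so far.

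For $g\in\Gamma$ define the \emph{height}
\[\|g\|=\max\{d_Y(\pi o,\pi z):z\text{ is a vertex on a geodesic from }o\text{ to }go\}.\]
By the invariance of labels and the slimness of triangles,
\begin{equation}\label{eq_height}
\|g^{-1}\|=\|g\|,\qquad\|gh\|\leq\max\{\|g\|,\|h\|\}+C.
\end{equation}

\begin{lemma}\label{lemma_palindrome}
Let $x\in\Gamma$ and $y=x^{-1}ax$. There is a vertex $m$ such that both $[o,yo]$ and $[o,y^{-1}o]$ pass within $C$ of $m$, and the set of labels of each is within Hausdorff distance $C$ of $\pi[o,m]$. Moreover $\|x\|\leq\|y\|+C$.
\end{lemma}

\begin{proof}
Let $m$ be a point of $x^{-1}\mathcal A$ nearest to $o$. Then $y^{\pm1}m$ is a point of $x^{-1}\mathcal A$ nearest to $y^{\pm1}o$, and $d(m,y^{\pm1}m)=|a|$. By the choice of $a$, the geodesic $[o,y^{\pm1}o]$ is within Hausdorff distance $C$ of
\[[o,m]\cup y^{\pm1}[m,o].\]
These two pieces have the same labels, which proves the first assertion.

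Any geodesic from $o$ to $x^{-1}o$ lies within $\delta$ of $[o,m]\cup[m,x^{-1}o]$. The second piece lies within $C$ of $x^{-1}\mathcal A$, all of whose points have the label $\pi o$. Hence $\|x\|=\|x^{-1}\|\leq\|y\|+C$.
\end{proof}

\begin{lemma}\label{lemma_tall}
Suppose that $|\cdot|$ is unbounded on $\rho(U)$ for every $U$. Then for every $R$ and every $U$ there is $b\in\rho(U)$ such that $\|b\,x^{-1}ax\|\geq R$ for all $x\in\Gamma$.
\end{lemma}

\begin{proof}
Put $q_\pm=\phi^{\pm n}o$, where $n$ will be taken large in terms of $R$. The constants $C$ do not depend on $n$ or $R$. By the stability of quasigeodesics,
\begin{equation}\label{eq_far}
(q_+|\,q_-)_o\leq C,\qquad d_Y\big(\pi q_\pm,\ \pi[o,q_\mp]\big)\geq n/C-C.
\end{equation}

\emph{Step 1.} We find $b\in\rho(U)$ such that $[o,bo]$ passes within $C$ of $q_+$ and $[o,b^{-1}o]$ passes within $C$ of $q_-$.

Labels are constant on $\mathcal A$ and unbounded along both ends of $\langle\phi\rangle o$. So the endpoints of the latter orbit are fixed by neither $a$ nor $a^2$. It follows that
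\[(a^j\phi^{-n}o\,|\,a^l\phi^{-n}o)_o\leq C\qquad\text{for distinct }j,l\in\{0,1,2\}.\]
Write $q=q_+$. Approximating the elements $\phi^na^{-j}\phi^{-n}$ of $\Homeo_0(S)$, we obtain $c_0,c_1,c_2\in\Gamma$ with
\[d(c_jq,q)\leq C,\qquad(c_j^{-1}o\,|\,c_l^{-1}o)_q\leq C\quad(j\neq l).\]
By the four-point condition, for any vertex $z$ the product $(c_j^{-1}o\,|\,z)_q$ exceeds $C+\delta$ for at most one $j$. Thus for every $g\in\Gamma$ there is $c\in\{c_0,c_1,c_2\}$ with $(c^{-1}o\,|\,g^{\pm1}o)_q\leq C$ for both signs.

If $|g|$ is large in terms of $q$ and the $c_j$, then $(g^{\pm1}o\,|\,g^{\pm1}c^{-1}o)_q$ is large, and so $(c^{-1}o\,|\,g^{\pm1}c^{-1}o)_q\leq C$. Applying $c$, we see that $v_+=cgc^{-1}$ has the following property: both $[o,v_+o]$ and $[o,v_+^{-1}o]$ pass within $C$ of $q_+$. In the same way we get a conjugate $v_-$ of $g$ with the corresponding property for $q_-$.

Let $b=v_+v_-$. For large $n$, \eqref{eq_far} and the four-point condition give $(v_+^{-1}o\,|\,v_-o)_o\leq C$. Therefore $[o,bo]$ passes within $C$ of $v_+o$, and hence of $q_+$. Likewise $[o,b^{-1}o]$ passes within $C$ of $v_-^{-1}o$, and hence of $q_-$. The conjugating elements come from a finite set which does not depend on $g$. So $b\in\rho(U)$ whenever $g\in\rho(U')$ for a sufficiently small $U'$, and by hypothesis we can find such a $g$ with $|g|$ as large as needed.

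\emph{Step 2.} Let $y=x^{-1}ax$, and suppose that $k=by$ has height less than $R$. In this step we say that labels are \emph{far} apart if their distance is at least $n/C-C-R$. For large $n$ this exceeds all the other constants which occur.

Consider the triangle with vertices $o$, $b^{-1}o$ and $yo=b^{-1}ko$. The labels on the side $b^{-1}[o,ko]$ are within $R$ of $\pi o$, so they are far from $\pi q_-$. Hence $[o,yo]$ has a vertex $z_-$ within $C$ of $q_-$. Similarly, the triangle with vertices $o$, $k^{-1}o$ and $y^{-1}o=k^{-1}bo$ shows that $[o,y^{-1}o]$ has a vertex $z_+$ within $C$ of $k^{-1}q_+$.

Let $I_-$ and $I_+$ be the initial segments of these two geodesics which end at $z_-$ and $z_+$. Then $I_-$ lies within $C$ of $[o,q_-]$, and $I_+$ lies within $C$ of $[o,k^{-1}o]\cup k^{-1}[o,q_+]$. By \eqref{eq_far},
\begin{equation}\label{eq_sep}
\pi z_+\text{ is far from }\pi I_-,\qquad\pi z_-\text{ is far from }\pi I_+.
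\end{equation}

Take $m$ from Lemma \ref{lemma_palindrome}. If $I_-$ has length at least $d(o,m)$, then $[o,m]$ lies within $C$ of $I_-$. But $\pi z_+$ is within $C$ of $\pi[o,m]$, which contradicts \eqref{eq_sep}. The same argument applies to $I_+$. So both segments are shorter than $d(o,m)$, and both lie within $C$ of $[o,m]$. The endpoint of the shorter one is then within $C$ of the longer one, which again contradicts \eqref{eq_sep}.
\end{proof}

\begin{lemma}\label{lemma_bounded}
There is a $U$ such that $|\cdot|$ is bounded on $\rho(U)$.
\end{lemma}

\begin{proof}
Suppose not. Apply Lemma \ref{lemma_system} to $w(x)=x^{-1}axa^{-1}$, using Lemma \ref{lemma_tall} to choose $h_n$. We obtain $x_na=h_n\,x_{n+1}^{-1}ax_{n+1}$ with
\[\|x_na\|\geq n^2+\max_{j<n}\|h_j\|.\]
On the other hand, Lemma \ref{lemma_palindrome} and \eqref{eq_height} give
\[\|x_{n+1}\|\leq\|h_n^{-1}x_na\|+C\leq\max\{\|x_n\|,\|h_n\|\}+C.\]
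By induction, $\|x_na\|\leq\|x_1\|+\max_{j<n}\|h_j\|+Cn$. This is a contradiction for large $n$.
\end{proof}

It remains to pass from a bound in $X$ to uniform convergence on $S$. For this we need pairs of curves which detect the position of a point.

\begin{lemma}\label{lemma_detect}
Let $P=\{p,r\}$ be a two-point set, let $Q\subseteq S$ be finite with $p\notin Q$, and let $L>0$. There are curves $\alpha,\beta\in\Homeo_0(S)\cdot o$ which miss $P\cup Q$, such that $d_{P'}(\alpha,\beta)\geq L$ for every $P'$ sufficiently close to $P$, and $d_{Q'}(\alpha,\beta)=0$ for every two-point set $Q'$ in a sufficiently small neighborhood of $Q$.
\end{lemma}

\begin{proof}
Choose $\alpha$ in the orbit of $o$ and disjoint from $P\cup Q$. Choose a filling loop in $S\setminus\{r\}$ which is based at $p$ and avoids $Q$. Push $p$ along it by an isotopy which fixes a neighborhood of $Q\cup\{r\}$, and let $h$ be the resulting homeomorphism. Since $h$ is pseudo-Anosov on $S\setminus P$, the curve $\beta=h^k\alpha$ satisfies $d_P(\alpha,\beta)\geq L$ for large $k$. This distance is unchanged by small perturbations of $P$. Finally, $\alpha$ and $\beta$ are isotopic relative to a neighborhood of $Q$.
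\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}(1)]
Let $u_i\to1$ in $G$, and put $x_i=\rho(u_i)$. Every curve $\alpha\in\Homeo_0(S)\cdot o$ is within $2$ of $\rho(g)o$ for some $g\in G$, and $g^{-1}u_ig\to1$. By Lemma \ref{lemma_bounded} there is therefore an $R$, independent of $\alpha$, such that $d(\alpha,x_i\alpha)\leq R$ for all sufficiently large $i$.

We claim the following, along any subsequence:
\[\text{if }p_i\to p\neq r,\quad x_ip_i\to q,\quad x_ir\to r',\quad\text{then }p\in\{q,r'\}.\]
Otherwise, apply Lemma \ref{lemma_detect} with $P=\{p,r\}$, $Q=\{q,r'\}$ and $L=4R+1$. Put $P_i=\{p_i,r\}$ and $Q_i=x_iP_i$. For large $i$ the set $Q_i$ misses $\alpha$, $\beta$, $x_i\alpha$ and $x_i\beta$, and \eqref{eq_lip} gives
\[L\leq d_{P_i}(\alpha,\beta)=d_{Q_i}(x_i\alpha,x_i\beta)\leq2R+d_{Q_i}(\alpha,\beta)+2R=4R.\]
This proves the claim.

Suppose now that $x_i$ does not converge uniformly to the identity. Along a subsequence, $p_i\to p$ and $x_ip_i\to q\neq p$. Choose distinct points $r_1,r_2\neq p$, and pass to a further subsequence along which $x_ir_1$ and $x_ir_2$ converge. By the claim, both limits equal $p$. Applying the claim once more, to the constant sequence $r_1$ and the point $r_2$, gives $r_1=p$, a contradiction. So $\rho$ is continuous.
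\end{proof}

\section{Related Results}

\begin{proof}[Proof of Corollary \ref{cor_equiv}]
Let $G$ be Polish and $\rho:G\to\Gamma$ surjective. By Theorem \ref{thm_main} the kernel is closed, so $\Gamma\cong G/\ker\rho$ acquires a Polish group topology finer than the compact-open topology. By the Lusin--Souslin theorem \cite[15.1]{kechris}, the two topologies have the same Borel sets. Thus $\Gamma$ is Polishable, and the remaining implications are trivial. Taking $\rho$ to be the identity shows that all Polish group topologies on $\Gamma$ have the same Borel sets. They therefore coincide, by \cite[9.10]{kechris}.
\end{proof}

The groups in Corollaries \ref{cor_epi} and \ref{cor_quot} all satisfy the hypotheses of Theorem \ref{thm_main}. In dimension one this is clear. On a surface, homeomorphisms can be uniformly approximated by smooth diffeomorphisms \cite{munkres}, and these by analytic ones.

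\begin{proof}[Proof of Corollary \ref{cor_epi}]
The quotient topology induced by the epimorphism is a Polish group topology. By Corollary \ref{cor_equiv} it is the usual one.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_quot}]
By the proof of Corollary \ref{cor_equiv}, it suffices to show that the group $\Gamma$ in question has no Polish group topology $\tau$ finer than the compact-open topology. Part (1) then follows from \cite{CK}.

(2) We use the covering argument of \cite{CK}. Let $B_n$ be the set of $f\in\Gamma$ such that $f$ and $f^{-1}$ have Lipschitz constant, respectively $C^{1+\epsilon}$ norm, at most $n$. These sets are $\tau$-closed and cover $\Gamma$, and each $B_n^{-1}B_n$ lies in some $B_m$. By the Baire category theorem, some $B_m$ is a neighborhood of the identity. By separability, every uncountable subset of $\Gamma$ contains distinct $f,g$ with $f^{-1}g\in B_m$.

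In one chart, take disjoint balls $O_i$ with centers $z_i$ and small radii $r_i$, such that the distance between any two exceeds both their radii. Choose $f_i\notin B_m$ supported in $O_i$ as follows. In the Lipschitz case, use rescaled copies of a single diffeomorphism with large Lipschitz constant. In the H\"older case, put
\[f_i(z)=z+\lambda r_i^{1+\epsilon}V\big((z-z_i)/r_i\big),\]
where $V\neq0$ is a smooth vector field supported in the open unit ball and $\lambda$ is large. The radii are chosen after $\lambda$, small enough that each $f_i$ is $C^1$-close to the identity. For $Z\subseteq\mathbb N$, the product $f_Z$ of the $f_i$ with $i\in Z$ belongs to $\Gamma$. If $Z\neq Z'$, then $f_Z^{-1}f_{Z'}$ equals $f_i^{\pm1}$ on some $O_i$, and so lies outside $B_m$. This is a contradiction.

(3) Embed $S$ analytically in $\R^k$ \cite{morrey}, let $r$ be an analytic retraction of a neighborhood onto $S$, and let $S_{\mathbb C}\subseteq\mathbb C^k$ be a complexification. By a \emph{tube} we mean a connected open neighborhood of $S$ in $S_{\mathbb C}$. Fix a decreasing base of tubes $T_n$. Let $B_n$ be the set of $f\in\Gamma$ which extend to a holomorphic map $T_n\to\mathbb C^k$ bounded by $n$. By Montel's theorem these sets are $\tau$-closed. They cover $\Gamma$, so some $B_n$ contains a neighborhood of some $f_0$.

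If $h_i\to1$ in $\tau$, then $f_0h_i$ lies in $B_n$ for large $i$. By Montel's theorem and the identity theorem, it converges to $f_0$ locally uniformly on $T_n$. Composing with $f_0^{-1}$, we obtain a tube $T$ with the following property:
\begin{itemize}
\item[$(*)$] if $h_i\to1$ in $\tau$, then for large $i$ the maps $h_i$ extend holomorphically to $T$, and they converge there uniformly to the identity.
\end{itemize}

For $v\in\R^k$, let $\xi_v$ be the orthogonal projection of the constant field $v$ to $S$. On some tube $T^*$ these fields are holomorphic and span every complex tangent space.

Next we find $f\in\Gamma$ with a complex critical point near $S$. Choose a polynomial map $V:\R^k\to\R^k$, uniformly small on $S$, such that the maps $f_s(p)=r(p+sV(p))$ are defined for $0\leq s\leq1$ and $f_1$ reverses orientation at some point. Choose a tube $T'\subseteq T$ on which every $f_s$ is holomorphic with values in $T^*$, and a tube $T''$ relatively compact in $T'$. Let $s_0$ be the first parameter for which $f_s$ has a critical point on $S$. For $s<s_0$, the map $f_s$ is a covering of degree one, so it belongs to $\Gamma$. The Jacobian of $f_{s_0}$ is not identically zero. By Hurwitz's theorem, for $s<s_0$ close to $s_0$ the critical set $Z$ of $f=f_s$ meets $T''$. Choose a smooth point $z\in Z\cap T''$ near which $f|_Z$ has constant rank. Then $f$ maps a neighborhood of $z$ in $Z$ into a complex submanifold $L$ of dimension at most one.

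Let $g_t$ be the flow of a nonzero field $\xi_v$. The map $t\mapsto g_t$ is injective on a compact interval around $0$, and $\tau$ is separable and metrizable. So there are nonzero $t_i\to0$ with $g_{t_i}\to1$ in $\tau$. Then $h_i=f^{-1}g_{t_i}f\to1$ in $\tau$ as well. By $(*)$ and analytic continuation, $fh_i=g_{t_i}f$ on $T''$ for large $i$. The chain rule gives $h_i(z)\in Z$, and $h_i(z)\to z$, so $g_{t_i}(f(z))\in L$. Hence $\xi_v$ is tangent to $L$ at $f(z)$. This holds for every $v$, although the $\xi_v$ span a two-dimensional space at $f(z)$, a contradiction.
\end{proof}

\begin{rem}
Some assumption on the image in Theorem \ref{thm_main} is necessary, and transitivity is not enough. Discontinuous additive automorphisms of $\R$ give discontinuous transitive actions on the line, the circle and the torus. A discontinuous automorphism of $\mathbb C$ gives a discontinuous triply transitive action of $\mathrm{PSL}_2(\mathbb C)$ on the sphere.

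We do not know whether density alone suffices in dimension one. Nor do we know whether Corollary \ref{cor_epi} holds for the $2$-sphere or in dimensions greater than two. Our arguments also leave open the dual question, whether every homomorphism \emph{from} $\Diff^r_0(M)$ to a Polish group is continuous.
\end{rem}

\end{document}
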